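\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Knum}{\mathrm{K_{num}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
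\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title[Hodge numbers of moduli spaces in Enriques categories]{Hodge numbers of moduli spaces of stable objects\\ in Enriques categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the whole Hodge diamond of every even-dimensional moduli space of stable objects of primitive class in the Kuznetsov component of a generic quartic double solid or Gushel--Mukai threefold. The generating series is an infinite product times an Appell--Lerch sum. The proof compares two degenerations of the moduli space, one to an Enriques surface and one to a twisted Enriques surface.
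\end{abstract}

\maketitle

\section{Introduction}

Perry, Pertusi and Zhao \cite{PPZ23} showed that the Kuznetsov components of quartic double solids and Gushel--Mukai (GM) threefolds carry infinite series of smooth projective moduli spaces. In this paper we compute the Hodge numbers of those of even dimension. We work over $\bC$.

\subsection{Moduli spaces in K3 categories}
Consider a moduli space of stable objects of primitive class, for a generic stability condition, on a K3 surface or in the Kuznetsov component of a GM fourfold. It is deformation equivalent to a Hilbert scheme of points \cite{BM14a,PPZ22}. Its Hodge numbers therefore depend only on its dimension, and are given by the formula of G\"ottsche and Soergel \cite{GS}. For Fano threefolds there is no such Hilbert scheme to compare with.

\subsection{Fano threefolds}
Let $X$ be a quartic double solid or a GM threefold. The Serre functor of its Kuznetsov component $\Ku(X)$ is $\tau\circ[2]$ for an involution $\tau$. Let $\sigma$ be a Serre invariant stability condition and $v\in\Knum(\Ku(X))$ a primitive class. By \cite[Theorems 1.1 and 1.3]{PPZ23}, the moduli space $M_\sigma(\Ku(X),v)$ is nonempty, and for generic $X$ it is smooth and projective of dimension $n=1-\chi(v,v)$. For quartic double solids, the smoothness statement has a parity hypothesis, which says precisely that $n$ is even.

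For a smooth projective variety $V$ of pure dimension $n$, put
\[
P(V)=\sum_{p,p'} h^{p,p'}(V)\,x^{p-p'}y^{p+p'-n}.
\]
Our result involves the Appell--Lerch sum
\[
\sA(x)=\sum_{i\in\bZ}\sum_{j\geq0}(-1)^j x^i q^{2j(j+1)+(2j+1)|i|}
=\sum_{j\in\bZ}\frac{(-1)^jq^{2j(j+1)}}{1-xq^{2j+1}}.
\]

\begin{theorem}\label{thm-main}
Let $X$ be a quartic double solid or a GM threefold, $\sigma$ a Serre invariant stability condition on $\Ku(X)$, and $v$ a primitive class such that $n=1-\chi(v,v)$ is even. Assume that $\tau$ fixes no point of $M_\sigma(\Ku(X),v)$, as is the case for generic $X$. Then $P(M_\sigma(\Ku(X),v))$ is the coefficient of $q^n$ in
\[
\bigl(\sA(x)+\sA(y)\bigr)\prod_{m\geq1}
\frac{(1+xq^{2m-1})^{10}(1+x^{-1}q^{2m-1})^{10}}
{(1-q^{4m})^2(1-y^2q^{4m})(1-y^{-2}q^{4m})}.
\]
\end{theorem}

The theorem covers all the moduli spaces of \cite[Theorem 1.1(2)]{PPZ23}, and the even-dimensional ones of \cite[Theorem 1.3(2)]{PPZ23}. In particular their Hodge numbers depend only on $n$. The boundary of the Hodge diamond is given by
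\[
h^{p,0}=\binom{10}{p}\quad(p<n),\qquad h^{n,0}=\binom{10}{n}+\sum_{p\leq n}\binom{10}{p}.
\]
So the irregularity is always $10$, and the geometric genus is $1024$ once $n>10$.

\begin{example}
For $n=2$ we get $h^{1,0}=10$, $h^{2,0}=101$, $h^{1,1}=220$. These are the invariants of the surface of lines on a quartic double solid, found by Welters \cite{Wel}. The next dimension that occurs is $n=6$, where the upper half of the diamond is
\[
\begin{array}{c}
1\\
10\quad10\\
45\quad101\quad45\\
120\quad470\quad470\quad120\\
210\quad1401\quad2447\quad1401\quad210\\
252\quad2550\quad6890\quad6890\quad2550\quad252\\
1058\quad12112\quad43052\quad64202\quad43052\quad12112\quad1058.
\end{array}
\]
\end{example}

\subsection{Enriques categories and antisymplectic involutions}
The moduli space in Theorem~\ref{thm-main} is an \'etale double cover $\tF$ of the fixed locus $F$ of an antisymplectic involution $\iota$ of a hyperk\"ahler manifold $M$ of $\mathrm{K3}^{[n]}$-type \cite[Theorem 1.8]{PPZ23}. Thus
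\[
H^*(\tF,\bQ)=H^*(F,\bQ)\oplus H^*(F,L)
\]
for a local system $L$ of order at most two. We prove a more general statement in these terms.

Identify $H^2(M,\bZ)$ with $w^\perp$, for a primitive vector $w$ in the Mukai lattice $\Lambda$. We say that $(M,\iota)$ has \emph{type} $(\rho,w)$ if $\iota^*$ is the restriction of an involution $\rho$ of $\Lambda$ fixing $w$. In this case $L$ is defined intrinsically (\S\ref{sec-L}). Let $I_{2,l}$ be the odd unimodular lattice of signature $(2,l)$, and $I_{2,l}(2)$ the same group with the form doubled. A vector $w$ of either is \emph{ordinary} if it is primitive and not characteristic in $I_{2,l}$; characteristic means that $w\cdot u\equiv u\cdot u \bmod 2$ for all $u$. Let $\sA^+$ and $\sA^-$ be the even and odd parts of $\sA$ in the variable $x$, and put
\[
\vartheta(x)=\sum_{k\in\bZ}x^kq^{k^2},\qquad
\sZ=\prod_{m\geq1}\frac{1}{(1-q^{2m})^{10}(1-q^{4m})^2(1-y^2q^{4m})(1-y^{-2}q^{4m})}.
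\]

\begin{theorem}\label{thm-fixed}
Let $(M,\iota)$ have dimension $2n\geq4$ and type $(\rho,w)$. Assume that the invariant lattice $\Lambda^\rho$ is isometric to $I_{2,10-g}(2)$ for some $1\leq g\leq10$, and that $w$ is ordinary. Then $P(F,L^n)$ and $P(F,L^{n+1})$ are the coefficients of $q^n$ in
\[
\vartheta(x)^g\,\sZ\,\sA^+(y)\qquad\text{and}\qquad
\vartheta(x)^g\,\sZ\,\bigl(\sA(x)+\sA^-(y)\bigr)
\]
respectively.
\end{theorem}

Theorem~\ref{thm-main} is the case $g=10$. The difficulty lies in the second formula. We degenerate $(M,\iota)$ to a contraction of a moduli space on the K3 cover of an Enriques surface $S$. This gives a spectral sequence whose first page is $\vartheta(x)^g$ times the cohomology of moduli spaces on $S$ (Proposition~\ref{prop-degeneration}). For $L^n$ it degenerates for parity reasons. For $L^{n+1}$, neither the first page nor the differentials are evident.

The key point is that there are two such degenerations, one for each of the two Brauer classes on $S$. We compute the even-dimensional twisted moduli spaces by a hyperk\"ahler rotation, which relates them to real loci of Hilbert schemes. The fact that the two spectral sequences have the same abutment then determines the odd-dimensional moduli spaces. Together with a monodromy argument, it also forces the twisted spectral sequence to degenerate.

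\subsection{Further directions}
We do not obtain the Hodge numbers of the odd-dimensional moduli spaces on GM threefolds. For these $w$ is characteristic, and the untwisted degeneration has further strata which we have not analyzed. The hypothesis on $w$ in Theorem~\ref{thm-fixed} cannot simply be dropped (Remark~\ref{rem-char}).

\subsection{Related work}
Li, Lin, Pertusi and Zhao \cite{LLPZ} gave another proof of nonemptiness and studied the geometry of the moduli spaces for cubic threefolds. Rizzo \cite{Riz} computed the Euler characteristic of the fixed threefold of an EPW cube.

On Enriques surfaces, Sacc\`a \cite{Sac} studied the topology of the odd-dimensional moduli spaces, and their Betti numbers enter Oberdieck's conjectures \cite{Obe}. The involution used in Proposition~\ref{prop-even} is due to Reede \cite{Ree}, and Euler characteristics of twisted moduli spaces are studied in \cite{vBW}. Propositions~\ref{prop-even} and~\ref{prop-odd} concern these spaces. They serve here only as input, and we prove them because we know no published reference.

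Several techniques are borrowed. These are the diagonal argument of \cite{Mar02}, the Brill--Noether stratification of \cite{Mar01}, the use of $p$-adic integration from \cite{Bat,GWZ}, and the decompositions of \cite{GS,Bar}. The local model in \S\ref{sec-nearby} also governs vector bundles on a degenerating curve \cite{Fal}. The link between nodal quartic double solids and Enriques surfaces is familiar from \cite{IK}.

\subsection{Organization of the paper}
Sections \ref{sec-pairs} and \ref{sec-enriques} contain preliminaries on involutions and on Enriques surfaces. The degeneration is constructed in \S\ref{sec-degeneration}. We prove Theorem~\ref{thm-fixed} in \S\ref{sec-hodge} and Theorem~\ref{thm-main} in \S\ref{sec-fano}.

\subsection{Conventions}
Cohomology has rational coefficients unless stated otherwise. For a rank one local system $L$ of order at most two, $P(V,L)$ is defined like $P(V)$, using $H^*(V,L)$. The \emph{centered degree} of $H^i(V,L)$ is $i-\dim V$. Setting $y=-x$ gives the $\chi_y$-genus, up to normalization. So by Riemann--Roch
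\begin{equation}\label{eq-RR}
P(V,L)|_{y=-x}=P(V)|_{y=-x}.
\end{equation}
A Hodge structure is \emph{Tate} if all its classes have type $(p,p)$. A \emph{root} is a vector of square $-2$.

\section{Antisymplectic involutions}\label{sec-pairs}

In this section we recall how involutions deform, and describe the double cover $\tF\to F$ topologically.

\subsection{Deformations}
A \emph{pair} $(M,\iota)$ is a projective manifold of $\mathrm{K3}^{[n]}$-type, $n\geq2$, with an antisymplectic involution. There is an isometry $\theta\colon w^\perp\to H^2(M,\bZ)$, where $w\in\Lambda$ is primitive and $w^2=2n-2$, which is canonical up to $\mathrm O(\Lambda)$ \cite[\S9]{Mar11}. For moduli spaces it is the Mukai isomorphism. The next lemma is standard; compare \cite{Jou}.

\begin{lemma}\label{lem-def}
Let $(M,\iota)$ be a pair and $h$ an invariant ample class.
\begin{enumerate}
\item Let $(M',\iota')$ be a pair and $\phi\colon H^2(M,\bZ)\to H^2(M',\bZ)$ an equivariant isometry which extends to the Mukai lattices. If $\phi(h)$ is ample, then $(M,\iota)$ deforms to $(M',\iota')$ or to its complex conjugate, with parallel transport $\pm\phi$.
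\item An anti-invariant period which is orthogonal to no nonzero integral anti-invariant class is, up to conjugation, the period of a deformation of $(M,\iota)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the one of the two conjugate components of the anti-invariant period domain that contains the period of $M$. Let $\Omega_h\subset\Omega$ be the set where no wall divisor orthogonal to $h$ has type $(1,1)$. No such divisor is invariant. So $\Omega_h$ is the complement of a locally finite union of rational hyperplanes, and is connected.

By the global Torelli theorem \cite{Mar11}, each point of $\Omega_h$ is the period of a unique marked deformation of $M$ on which $h$ is ample, and $\iota^*$ is induced by an involution of it. These involutions fit into families, because they act on the Kuranishi families. This proves (2).

In (1), $\phi$ is a parallel transport operator if it preserves the orientation of the positive cone \cite[Theorem 9.8]{Mar11}. If it does not, we replace $M'$ by its conjugate and $\phi$ by $-\phi$. Then $M'$ is one of the marked manifolds above.
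\end{proof}

We also use two facts about lattices.
\begin{enumerate}
\item[(N)] If two involutions of $\Lambda$ have invariant lattices of signature $(2,l)$ with $l\leq10$, then any isometry between these lattices extends to an isometry of $\Lambda$ intertwining the involutions \cite[Theorems 3.6.2 and 3.6.3]{Nik}.
\item[(W)] The group $\mathrm O(I_{2,10})$ is transitive on ordinary vectors of a given square \cite{Wal}.
\end{enumerate}

\subsection{The local system}\label{sec-L}
Let $\iota$ be an involution of a space $Y$ with $H_1(Y,\bZ)=0$, and let $c\in H^2(Y,\bZ)$ be anti-invariant. Define a local system $L_c$ on $Y^\iota$ by giving a loop $\gamma=\partial D$ the monodromy $(-1)^{c(D-\iota D)}$. This does not depend on the $2$-chain $D$ in $Y$, and is compatible with equivariant maps. For a pair of type $(\rho,w)$ we put
\[
L=L_{\theta(u-\rho u)},\qquad\text{where } u\in\Lambda,\ \langle u,w\rangle=1.
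\]
Changing $u$ changes the exponents by even integers. So $L$ depends only on $(M,\iota)$, and is preserved by deformations.

\begin{lemma}\label{lem-L}
Suppose that $M$ is a moduli space of stable objects in a K3 category, and that $\iota$ is induced by the generator $\Phi$ of a $\bZ/2$-action. Then $L$ is the sign local system of the double cover $\tF\to F$ which parameterizes linearizations.
\end{lemma}

\begin{proof}
The Mukai map extends to a map from $\Lambda$ to $H^2$ of the moduli stack. Then $\theta(u)$ is the class of a topological line bundle $\xi$ of weight $\pm1$. The bundle $\eta=\xi\otimes\Phi^*\xi^{-1}$ descends to $M$, where it has class $\theta(u-\rho u)$.

The isomorphism $\Phi^2\cong\mathrm{id}$ trivializes $\eta\otimes\iota^*\eta$, and so gives a quadratic form $Q$ on $\eta|_F$. At a fixed object $A$, the line $\eta_A$ or its dual is $\Hom(A,\Phi A)$, and the two vectors with $Q=1$ are the linearizations.

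Let $\gamma=\partial D$ be a loop in $F$. Trivialize $\eta$ by a section $s$ on $D$, and by the dual section on $\iota D$. Along $\gamma$ the two differ by $Q(s)$. So the degree of $\eta$ on $D-\iota D$ is, up to sign, the winding number of $Q(s)$. Its parity is the monodromy of $s/\sqrt{Q(s)}$.
\end{proof}

For moduli spaces with $n\leq1$, we take this description as the definition of $L$.

\section{Enriques surfaces}\label{sec-enriques}

In this section we introduce the moduli spaces which appear in the degenerations.

Let $S$ be a very general Enriques surface, with K3 cover $\pi\colon T\to S$ and covering involution $\iota$. The eigenlattices in $H^2(T,\bZ)$ are $H^+=U(2)\oplus E_8(-2)$ and $H^-\cong U\oplus H^+$. Let $\alpha_0=0$ and $\alpha_1$ be the two Brauer classes on $S$. For $a\in\{0,1\}$, the Enriques category $\Db(S,\alpha_a)$, with $\tau=-\otimes K_S$, has K3 cover $\cD_a=\Db(T,\pi^*\alpha_a)$. Let $\rho_a$ be the induced involution of the Mukai lattice. Then $\Knum(\cD_a)=\Lambda^{\rho_a}$, and this lattice is as follows.
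\begin{enumerate}
\item For $a=0$ it is $U\oplus H^+$. It is obtained from $\pi^*\Knum(S)=I_{2,10}(2)$ by adjoining half of a characteristic vector, namely the class of a point of $T$.
\item For $a=1$, a B-field for $\pi^*\alpha_1$ is $\lambda/2$, for any $\lambda\in H^-$ with $\lambda^2\equiv2\bmod4$ \cite{Bea}. Thus $\rho_1=\exp(\lambda)\circ\iota^*$. The invariant lattice is spanned by $H^+$, $(2,\lambda,0)$ and $(0,0,1)$, so it is $I_{2,10}(2)$.
\end{enumerate}
In both cases ordinary vectors of $I_{2,10}(2)$ are primitive in $\Lambda$.

The involution acts trivially on $\Knum(\cD_a)$ and fixes the geometric stability conditions, so it fixes all of $\Stab^\dagger(\cD_a)$. Let $w$ be ordinary with $w^2=2n-2\geq-2$, and let $\sigma$ be generic. We call $M_\sigma(\cD_a,w)$, with its involution, a \emph{standard pair}; here $n=0,1$ are allowed. The double cover $\tF$ is then a smooth moduli space of objects of $\Db(S,\alpha_a)$, of dimension $n$.

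\begin{lemma}\label{lem-diagonal}
For a standard pair the following hold.
\begin{enumerate}
\item The class $c_1(F)$ is torsion.
\item If $n$ is even, $H^*(F)$ is generated by the K\"unneth components of the Chern character of the universal object. In particular it is Tate.
\item If $n$ is odd, $H^*(F,L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\geq1$. We compute on the $\mathbf G_m$-gerbe over $\tF$, where a universal object exists. Its cohomology is a polynomial ring over $H^*(\tF)$ on a K\"unneth component of degree two, which we set to zero at the end. All the K\"unneth components are $\tau$-invariant and of type $(p,p)$, because $K_S$ is torsion and $H^*(S)$ is algebraic.

Let $R$ be the relative $\RHom$ complex on $\tF\times\tF$. By Grothendieck--Riemann--Roch, the Chern character of its restriction to the diagonal $\Delta$ is invariant under duality. This gives (1).

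By stability and Serre duality, $R[1]$ is a vector bundle of rank $n-1$ away from $\Delta$ and the graph $\Gamma_\tau$, which are disjoint. So $c_n(R[1])$ localizes to these two subvarieties. Near a point of $\Delta$, the complex $R$ is given by a section of a rank $n$ bundle. This section vanishes transversally, its derivative being the Kodaira--Spencer isomorphism. Near $\Gamma_\tau$ the complex is a shift of the dual of such a complex. Hence
\[
c_n(R[1])=[\Delta]+(-1)^n[\Gamma_\tau].
\]
By Grothendieck--Riemann--Roch again, the image of $1+(-1)^n\tau^*$ lies in the ring generated by the K\"unneth components. This gives (2) and (3).
\end{proof}

\begin{lemma}\label{lem-invariance}
Every pair of type $(\rho_a,w)$ with $w$ ordinary deforms, up to conjugation, to a standard pair. For standard pairs, $P(F)$ and $P(F,L)$ depend only on $a$ and $n$.
\end{lemma}

\begin{proof}
By (N) and (W), the type depends up to isometry only on $a$ and $n$. For $n=0$ there is nothing to prove. For $n=1$, the topology of $F$ is determined by the action on the K3 lattice, and $H^*(F,L)=0$.

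Let $n\geq2$. By Lemma~\ref{lem-def}(2) and the Torelli theorem, a pair of this type deforms, up to conjugation, to a birational model of one fixed standard pair. Any two such models are connected by flops, and all of them are moduli spaces $M_\sigma(\cD_a,w)$ \cite[Theorem 1.2]{BM14b}. Their involutions are the standard ones, since they are determined by their action on $H^2$.

Let $M\to\bar M$ be one of the flopping contractions. We claim that no component $F'$ of $F$ lies in the exceptional locus. Otherwise $F'$ maps generically into a symplectic leaf of dimension $2b<2n$, from which the symplectic form is pulled back \cite{Kal}. As $F'$ is Lagrangian, its image has dimension at most $b$, so its fibers have dimension at least $n-b$. By semismallness \cite{Kal}, its general fibers are unions of components of fibers of the contraction. These are uniruled \cite{HM}, which contradicts Lemma~\ref{lem-diagonal}(1).

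Thus a flop induces birational maps on $F$ and on $\tF$; here $L$ is preserved because it can be computed on the common open subset, which is simply connected. Birational smooth projective varieties with numerically trivial canonical class have the same Hodge numbers, by the theorem of Batyrev and Kontsevich.
\end{proof}

\begin{lemma}\label{lem-monodromy}
For every homomorphism $\ell\colon\Num(S)\to\bZ/2$, the automorphism $D\mapsto D+\ell(D)K_S$ of $\Pic(S)$ is a monodromy operator.
\end{lemma}

\begin{proof}
Every nonzero class in $\Num(S)/2$ is represented by an ample divisor $H$ whose stabilizer in $\mathrm O(\Num(S))$ is trivial. Since $H$ is not numerically divisible by two, $(S,H)$ and $(S,H+K_S)$ are deformation equivalent by Knutsen's theorem \cite{Knu}. The resulting monodromy operator is trivial on $\Num(S)$, so it is given by some $\ell$ with $\ell(H)=1$. The homomorphisms which occur thus form a subgroup with no nonzero common zero in $\Num(S)/2$. Hence all of them occur.
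\end{proof}

\section{Degeneration of fixed loci}\label{sec-degeneration}

In this section we relate the pairs of Theorem~\ref{thm-fixed} to standard pairs.

Fix $a\in\{0,1\}$ and $1\leq g\leq10$, and write
\[
I_{2,10}(2)=I_{2,10-g}(2)\oplus\bZ\delta_1\oplus\dots\oplus\bZ\delta_g
\]
with orthogonal roots $\delta_i$. Let $s_i$ be the reflection in $\delta_i$, and put $\rho=\rho_as_1\cdots s_g$. Then $\Lambda^\rho=I_{2,10-g}(2)$. By (N), every involution with this invariant lattice arises in this way, for either value of $a$.

Let $w\in\Lambda^\rho$ be ordinary, with $w^2=2n-2\geq2$. For $k\in\bZ^g$ put
\[
w_k=w-\sum_i|k_i|\delta_i,\qquad n_k=n-\sum_ik_i^2.
\]
We only consider $k$ with $n_k\geq0$. The lattice $\cH=\bZ w\oplus\bigoplus_i\bZ\delta_i$ contains no characteristic vector of $I_{2,10}$. So $\cH$ is primitive in $\Lambda$, and each $w_k$ is ordinary.

\begin{proposition}\label{prop-degeneration}
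Let $h\in\Lambda^\rho\cap w^\perp$ be general with $h^2>0$. There is a pair of type $(\rho,w)$ on which $\theta(h)$ is ample, with fixed locus $F$. There are also standard pairs of types $(\rho_a,w_k)$, with fixed loci $F_k$, and for each $r$ a spectral sequence of Hodge structures
\begin{equation}\label{eq-ss}
\mathrm E_1=\bigoplus_kH^*\bigl(F_k,L^{r+\sum k_i}\bigr)\otimes\bigotimes_io_i^{k_i}
\ \Longrightarrow\ H^*_{\lim}(F,L^r).
\end{equation}
Here the $o_i$ are one-dimensional vector spaces, and Tate twists are omitted. Moreover:
\begin{enumerate}
\item The spectral sequence degenerates at $\mathrm E_2$. The differential $d_1$ changes the parity of $n_k$ and raises the centered degree by one.
\item $P(F,L^r)$ is obtained by counting each class of type $(p,p')$ on $F_k$ that survives to $\mathrm E_2$ with the monomial $x^{p-p'+\sum k_i}y^{p+p'-n_k}$.
\end{enumerate}
\end{proposition}

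The proof occupies the rest of the section.

\subsection{The central fiber}\label{sec-wall}
On $\Lambda^{\rho_a}$ consider the central charge
\[
Z(u)=\Bigl\langle u,\,w-\varepsilon\sum_i\delta_i\Bigr\rangle\pm\sqrt{-1}\,\langle u,h\rangle,
\]
with the sign that gives the positive orientation. The vectors $u\neq0$ with $u^2\geq-2$ and $|Z(u)|\leq w^2$ lie in a finite set, locally uniformly in $h$ and in small $\varepsilon\geq0$. We call $h$ \emph{general} if the vectors of this set which are orthogonal to $h$ all lie in $\cH$.

Fix a small $\varepsilon>0$. If such a vector $u$ has $Z(u)\in\bR_{\geq0}$, then either its coefficient of $w$ is positive, or $u=\delta_i$ for some $i$. In particular $Z$ vanishes on no root, so it is the central charge of some $\sigma_0\in\Stab^\dagger(\cD_a)$. In the phase of $w$ there is a unique $\sigma_0$-stable object $E_i$ of class $\delta_i$, and $\RHom(E_i,E_{i'})=0$ for $i\neq i'$. The stable factors of a $\sigma_0$-semistable object of class $w_k$ are copies of the $E_i$ and exactly one further object $G$. The class of $G$ is $w_j$, with $j_i\geq|k_i|$. Let $B_j$ be the moduli space of such $G$, and put $N_i=\Ext^1(G,E_i)$. This space has dimension $2j_i$.

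Let $\sigma$ be generic and close to $\sigma_0$, such that the $E_i$ have smaller phase than $w$. Put $M_k=M_\sigma(\cD_a,w_k)$. Its points are the $\sigma_0$-semistable objects with no nonzero map to any $E_i$. These are the extensions
\[
0\to\bigoplus_iW_i^\vee\otimes E_i\to A\to G\to0
\]
given by subspaces $W_i\subset N_i$ of dimension $j_i-|k_i|$.

Let $\bar M$ be the normalization of $M_{\sigma_0}(\cD_a,w)$. It is homeomorphic to $M_{\sigma_0}(\cD_a,w)=\bigsqcup_jB_j$, because $M_0$ surjects onto the latter with connected fibers. By \cite{BM14a}, it is the projective contraction of $M_0$ defined by $\pm\theta(h)$; replacing $\theta$ by $-\theta$ if necessary, we take the sign to be $+$. Sending $A$ to $G$ defines morphisms $f_k\colon M_k\to\bar M$. Over $B_j$, the map $f_k$ is a bundle with fiber $\prod_i\Gr(j_i-|k_i|,N_i)$.

The fixed locus $\bar F\subset\bar M$ is the union of the smooth strata $\Sigma_j=B_j^\iota$, of dimension $n_j$. Each $E_i$ is invariant, and we let $o_i$ be the sign line of its two linearizations. For $G\in\Sigma_j$, linearizations of $G$ and $E_i$ give an involution $\jmath_i$ of $N_i$. Its eigenspaces $N_i^\pm$ both have dimension $j_i$, because Euler characteristics on $S$ do not change under tensoring with $K_S$. So the fiber of $f_k\colon F_k\to\bar F$ over $G$ is
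\begin{equation}\label{eq-fiber}
\prod_i\ \bigsqcup_{b+c=j_i-|k_i|}\Gr(b,N_i^+)\times\Gr(c,N_i^-).
\end{equation}
Its dimension is at most $\frac12\sum_i(j_i^2-k_i^2)$. Thus $f_k\colon F_k\to\bar F$ is semismall.

As $\cH$ is primitive, we can choose $u\in\Lambda$ with $\langle u,w\rangle=1$ and $\langle u,\delta_i\rangle=0$ for all $i$. Then $u-\rho_au=u-\rho u$. The bundle $\xi$ from the proof of Lemma~\ref{lem-L} is trivial on the family of extensions of a fixed $G$. So $\eta$, with its pairing with $\iota^*\eta$, descends from $M_0$ to $\bar M$. That proof shows that the resulting local system $\bar L=L_{c_1(\eta)}$ on $\bar F$ is the one given by the linearizations of the factor $G$. In particular $f_k^*\bar L=L$ for all $k$.

\subsection{The smoothing}
By the theorems of Namikawa \cite{Nam} and Markman \cite{Mar10}, $f_0$ extends to a morphism of Kuranishi families over a map $\Def(M_0)\to\Def(\bar M)$. This map is the quotient by the group generated by the reflections in the exceptional divisors. Here there is one exceptional divisor for each $i$, with class proportional to $\theta(\delta_i)$, so the group is generated by the $s_i$.

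Let $\omega$ be the period of $M_0$. Choose an isotropic $\rho_a$-anti-invariant vector $\omega'\in\Lambda_\bC$ with $\langle\omega,\omega'\rangle=1$. The periods
\[
\omega_t=\omega+\sum_it_i\delta_i+\Bigl(\sum_it_i^2\Bigr)\omega'
\]
define a polydisc $\mathbf D\subset\Def(M_0)$. Let $\cM\to\bar\cM$ be the induced morphism of families over $\mathbf D$.

The reflection $s_i$ acts on $\mathbf D$ by $t_i\mapsto-t_i$, and $\iota$ acts by $t\mapsto-t$. So $\iota$ fixes the image of $\mathbf D$ in $\Def(\bar M)$ pointwise. It therefore extends to a fiberwise involution of $\bar\cM$, which we again call $\iota$. The $s_i$ also lift to involutions of $\bar\cM$. They commute with $\iota$, and $s_i$ is the identity over $\{t_i=0\}$. The class $\theta(h)$ remains of type $(1,1)$. So after shrinking $\mathbf D$, it descends to a relatively ample class on $\bar\cM$.

\begin{lemma}\label{lem-local}
Let $G\in B_j$, and let $Y_i=\{(A_i,t_i)\in\mathfrak{sl}(N_i)\times\bC : A_i^2=t_i^2\}$, with its reduced structure.
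\begin{enumerate}
\item The completion of $\bar\cM\to\mathbf D$ at $G$ is isomorphic to that of $\prod_iY_i\times T_GB_j\to\bC^g$ at the origin.
\item The induced identification of the normal cone of $B_j$ with $\prod_iY_i$ is canonical, so it varies continuously with $G$.
\item If $G\in\Sigma_j$, the isomorphism can be chosen so that $\iota$ acts by $A_i\mapsto-\jmath_iA_i\jmath_i$, and linearly on $T_GB_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the normal bundle.}
Let $\Gamma=\prod_i\Gamma_i$, with $\Gamma_i=\Gr(j_i,N_i)$, be the fiber of $f_0$ over $G$. The Grassmann bundle $f_0^{-1}(B_j)$ is embedded in $M_0$, as the subscheme on which each $\Hom(E_i,-)$ is locally free of rank $j_i$. Its codimension is $\dim\Gamma$, and the symplectic form restricted to it is pulled back from $B_j$. So its normal bundle is the relative cotangent bundle. Since $H^1(\Gamma,T_\Gamma)=0$, we get $N_{\Gamma/M_0}\cong\Omega_\Gamma\oplus(T_GB_j\otimes\cO)$.

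The Kodaira--Spencer class of $\partial/\partial t_i$ is $\theta(\delta_i)\in H^1(\Omega_{M_0})$. It restricts on $\Gamma$ to a fixed nonzero multiple of the hyperplane class of $\Gamma_i$. Hence the normal bundle of $\Gamma$ in $\cM$ is
\[
\cN\cong\bigoplus_i\cR_i\oplus(T_GB_j\otimes\cO),\qquad 0\to\Omega_{\Gamma_i}\to\cR_i\to\cO\to0,
\]
where the extension is nonsplit if $j_i>0$. The fiber of $\cR_i$ at $W\subset N_i$ is
\[
\{(A,t) : (A-t)W=0,\ (A+t)N_i\subset W\}.
\]
After a constant rescaling of $A$, this is an isomorphism of extensions. It is unique, because $H^0(\Omega_\Gamma)=0$. So (2) will follow from the proof of (1).

\emph{Step 2: vanishing.}
We claim that $T_\Gamma\otimes\Sym^d\cN^\vee$ and $\cN\otimes\Sym^d\cN^\vee$ have no $H^1$. By the K\"unneth formula we may treat a single factor $\Gamma=\Gr(j,2j)$, $j\geq1$, with tangent bundle $\mathcal T$. The bundle $\Sym^d\cN^\vee$ is filtered by symmetric powers of $\mathcal T$.

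By the Cauchy formula and Bott's theorem, $\Sym^d\mathcal T$ and $\mathcal T\otimes\Sym^d\mathcal T$ have no higher cohomology, and
\[
H^0(\Sym^d\mathcal T)=\bigoplus_\mu V_\mu,\qquad
H^1(\Omega\otimes\Sym^d\mathcal T)=\bigoplus_{\mu_j=0}V_\mu.
\]
Here $\mu$ runs over the partitions of $d$ with at most $j$ parts, and $V_\mu$ has highest weight $(\mu_1,\dots,\mu_j,-\mu_j,\dots,-\mu_1)$. It remains to see that the extension class maps the first space onto the second.

The highest weight vector of $V_\mu$ is a product of minors of $A$, whose sizes are the column lengths of $\mu$. If $\mu_j=0$, it is nonzero at some square-zero matrix $A$ of rank $j-1$. This $A$ is a section of $\Omega$ over the line $\{W:\operatorname{im}A\subset W\subset\ker A\}$. The extension class restricts nontrivially to $H^{1,1}$ of this line. So the map is nonzero on $V_\mu$, and the claim follows from Schur's lemma.

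\emph{Step 3: linearization.}
By Step 2 and Grauert's criterion \cite{Gra}, the formal neighborhood of $\Gamma$ in $\cM$ is that of the zero section of $\cN$. The description of $H^0(\Sym^d\mathcal T)$ shows that the functions on $\cN$ are generated by those of degree one. By the theorem on formal functions, the completion of $\bar\cM$ at $G$ is that of the cone $\prod_iY_i\times T_GB_j$. The coordinates of $\mathbf D$ have linear parts $t_i$.

The automorphisms of a completed cone which are tangent to the identity form a pro-unipotent group. So any finite group of automorphisms is conjugate to its linear part. We apply this to the group generated by the $s_i$, together with $\iota$ if $G\in\Sigma_j$.

Now $s_i$ is a reflection in $\{t_i=0\}$. Its $(-1)$-eigenvector has zero components in the spaces $\mathfrak{sl}(N_{i'})$, because no nonzero translation preserves $\{A^2=1\}$. After a linear change of the coordinates on $T_GB_j$, the involution $s_i$ only changes the sign of $t_i$. The involution $\iota$ acts on $\Gamma$ through the $\jmath_i$. Being antisymplectic, it acts on $\Omega_\Gamma$ by minus the cotangent lift. If the splitting in Step 1 is chosen equivariantly, this gives the formula in (3).

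Finally, the $i$-th coordinate of $\mathbf D$ is anti-invariant under $s_i$ and invariant under the other generators. So it equals $t_i$ times an invariant unit. Rescaling $(A_i,t_i)$ by this unit finishes the proof.
\end{proof}

If all $t_i$ are nonzero, the fiber $\bar\cM_t$ is smooth by Lemma~\ref{lem-local}, hence isomorphic to $\cM_t$. Its involution acts as $\rho_a$, that is as $\rho$, on $H^2(\bar M)=\theta(\cH^\perp)_\bQ$. It sends $\omega_t$ to $-\omega_t$ for all such $t$, so it sends $\delta_i$ to $-\delta_i$. Thus $\bar\cM_t$ is a pair of type $(\rho,w)$ on which $\theta(h)$ is ample. The class $c_1(\eta)$ extends to $\bar\cM$. So $\bar L$ extends to the fixed locus of $\bar\cM$, and restricts to $L$ on these fibers.

\subsection{Nearby cycles}\label{sec-nearby}
Restrict to the diagonal $t_1=\dots=t_g=t$. Let $\Psi$ be the complex of nearby cycles of $\bQ$ for the family of fixed loci. Then $\Psi[n]$ is a mixed Hodge module on $\bar F$ \cite{Sai}.

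By Lemma~\ref{lem-local} and Artin approximation, near $G\in\Sigma_j$ this family is the product of a ball in $\Sigma_j$ with the cone
\[
\{(P_i\colon N_i^+\to N_i^-,\ Q_i\colon N_i^-\to N_i^+,\ t) : P_iQ_i=t^2,\ Q_iP_i=t^2\}.
\]
Since $t$ is linear on this cone, the Milnor fiber, with its mixed Hodge structure, is the affine fiber $\prod_i\mathrm{Isom}(N_i^+,N_i^-)$. The monodromy is trivial on its cohomology, so $\Psi$ is unipotent.

The ring $H^*(\mathrm{GL}_j)$ is an exterior algebra on classes of degree $2l-1$ and type $(l,l)$, for $1\leq l\leq j$. Inversion acts on these classes by $-1$. Changing the linearization of $G$ or of $E_i$ exchanges $N_i^+$ and $N_i^-$, and replaces $P_i$ by its inverse. Put $L_i=\bar L\otimes o_i$. By Lemma~\ref{lem-local}(2), the cohomology sheaves of $\Psi$ along $\Sigma_j$ are therefore
\begin{equation}\label{eq-stalks}
\bigotimes_i{\textstyle\bigwedge}^{\!\bullet}\bigl(L_i(-1)\oplus\dots\oplus L_i(-j_i)\bigr).
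\end{equation}

Define
\[
\mathcal P_k=Rf_{k*}\bQ_{F_k}[n_k]\otimes\bigotimes_iL_i^{k_i}\bigl(-\tfrac{k_i(k_i+1)}2\bigr).
\]
By semismallness, this is a pure Hodge module of weight $n+\sum_ik_i$. We claim that
\begin{equation}\label{eq-K0}
[\Psi[n]]=\sum_k[\mathcal P_k]
\end{equation}
in the Grothendieck group of mixed Hodge modules on $\bar F$.

This can be checked on each stratum. By \eqref{eq-fiber} and \eqref{eq-stalks}, it can also be checked for one index $i$ at a time. Write $j=j_i$, $\bL=[\bQ(-1)]$ and $\zeta=[L_i]$, so that $\zeta^2=1$. We need the identity
\[
\prod_{l=1}^j(1-\zeta\bL^l)=\sum_{|k|\leq j}(-\zeta)^k\,\bL^{k(k+1)/2}
\Bigl[H^*\Bigl(\bigsqcup_{b+c=j-|k|}\Gr(b,N_i^+)\times\Gr(c,N_i^-)\Bigr)\Bigr],
\]
where $\zeta$ also records the action of the exchange of $N_i^+$ and $N_i^-$.

First let $\zeta=1$. By the symmetry of Gaussian binomial coefficients and the $q$-binomial theorem, the right side is
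\[
\sum_{b,c}(-1)^{b-c}\bL^{\frac{(b-c)(b-c+1)}2}\binom jb_{\!\bL}\binom jc_{\!\bL}
=\sum_c(-1)^c\bL^{\frac{c(c-1)}2}\binom jc_{\!\bL}\prod_{l=1}^j(1-\bL^{l-c}).
\]
Only $c=0$ contributes, and it gives the left side.

Now let $\zeta=-1$, so that we take the trace of the exchange. Only the components with $b=c$ contribute, and the right side is
\[
\sum_b\bL^{\frac{(j-2b)(j-2b+1)}2}\binom jb_{\!\bL^2}
=\bL^{\frac{j(j+1)}2}\sum_b\bL^{-b}\binom jb_{\!\bL^{-2}}=\prod_{l=1}^j(1+\bL^l).
\]
The last step is Gauss's identity $\sum_bz^b\binom jb_{z^2}=\prod_{l=1}^j(1+z^l)$. This proves \eqref{eq-K0}.

Pure polarizable Hodge modules are semisimple. So \eqref{eq-K0} gives
\[
\mathrm{gr}^W_{n+l}\Psi[n]\cong\bigoplus_{\sum k_i=l}\mathcal P_k.
\]
We take \eqref{eq-ss} to be the weight spectral sequence of $\Psi[n]\otimes\bar L^r$, which gives (1). Its abutment is the limit mixed Hodge structure, whose Hodge filtration has the same ranks as that of a smooth fiber. A class of type $(p,p')$ on $F_k$ lies in degree $p+p'+\sum k_i^2$ and has Hodge level $p+\sum k_i(k_i+1)/2$. This gives (2), and proves Proposition~\ref{prop-degeneration}. \qed

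\section{Hodge numbers}\label{sec-hodge}

In this section we compute the first page of \eqref{eq-ss}, and then show that its differential vanishes for $a=1$.

For $a=0$ and $n$ even, Lemma~\ref{lem-invariance} allows us to take $M=T^{[n]}$. Then $F=S^{[n/2]}$ and $L$ is trivial. Put
\[
\sS(x,Q)=\frac1{(1-x^2Q)(1-Q)^{10}(1-x^{-2}Q)}.
\]
The classical partial fraction expansion (see \cite{And})
\[
\sA^+(x)=\prod_{m\geq1}\frac{(1-q^{4m})^2}{(1-x^2q^{4m-2})(1-x^{-2}q^{4m-2})}
\]
can be written as
\begin{equation}\label{eq-product}
\sZ\,\sA^+(x)=\prod_{m\geq1}\sS(y,q^{4m})\,\sS(x,q^{4m-2}).
\end{equation}
So by \cite{GS}, the series $\sum_{n\text{ even}}P(S^{[n/2]})q^n$ equals $\sZ\,\sA^+(y)$.

\subsection{Twisting in odd dimension}

\begin{proposition}\label{prop-twist}
Consider standard pairs with $n$ odd. For $a=1$ the variety $\tF$ is connected. The polynomial $P(F)$ for $a=0$ is twice the one for $a=1$.
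\end{proposition}

\begin{proof}
Write $n=2d+1$. Choose half-fibers $e,e'$ of two genus one pencils with $e\cdot e'=1$. Let $C$ be either of the two divisor classes numerically equivalent to $e'+de$. Then $|C|=\mathbf P^d$, and its members have arithmetic genus $d+1$.

By Lemma~\ref{lem-invariance} we may take $w=(0,\pi^*C,b)$, so that $\tF$ is a moduli space of one-dimensional $\alpha_a$-twisted sheaves for a generic polarization. Let $N_a$ be its part over $|C|$. For $a=0$, both $|C|$ and $|C+K_S|$ occur.

For $a=1$, lift $\alpha_1$ to $\beta\in H^2(S,\mu_2)$. The square of a twisted line bundle on a curve $D$ has degree congruent to $\beta\cdot D$ modulo $2$. Moreover $\beta\cdot K_S\neq0$ by Poincar\'e duality, because $\beta$ and $\Pic(S)$ span $H^2(S,\mu_2)$. So the parity of $b$ selects one of the two linear systems, and for suitable $b$ we have $\tF=N_1$.

By Lemma~\ref{lem-diagonal}(3), it suffices to show that $N_0$ and $N_1$ are connected and have the same Hodge numbers. This is clear for $d=0$, so let $d\geq1$.

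\emph{Connectedness.}
A sheaf in $N_a$ is an extension of a rank one sheaf $G$ on an integral curve of class $C-je$ by a pure sheaf $V$ of class $je$. The stack of such $G$ has dimension $2(d-j)$. The extensions contribute $j$, since $\Hom(G,V)=\Ext^2(G,V)=0$.

The stack of such $V$ has dimension at most $j/2$. To see this we may ignore the twist, which is trivial near each fiber of the pencil. For semistable $V$ the bound is Yoshioka's estimate for isotropic classes \cite{Yos}. Extensions between Harder--Narasimhan factors contribute nothing, as $\chi$ and $\Ext^2$ vanish.

For $j>0$ the total is less than $2d$, which is the dimension of the moduli stack at every point. So sheaves with integral support are dense in $N_a$. Their locus is irreducible, hence so is $N_a$.

\emph{Volume forms.}
Let $N_a^\circ\subset N_a$ be the locus of line bundles on reduced curves. It is smooth over $|C|$. Its image contains all points of codimension one, because nonreduced curves occur in codimension at least two. Its canonical bundle is the pullback of the line bundle $\mathcal K=\omega_{|C|}\otimes\det H^1(\cO_D)^{-1}$, which does not depend on $a$.

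The canonical bundle of $N_a$ is torsion, because $\RHom(A,A)$ and $\RHom(A,A\otimes K_S)$ have dual determinants and define the same class in rational K-theory. A trivializing pluricanonical form descends to a section of a power of $\mathcal K$ with no zeros or poles in codimension one. So $\mathcal K$ is trivial, and a generator of $\mathcal K$ induces nowhere vanishing volume forms on both $N_0$ and $N_1$.

\emph{Point counts.}
Spread everything out over a finitely generated ring, including a base point of $|C|$; one exists because $C\cdot e=1$. Specialize to the ring of integers of a $p$-adic field $K$. By Weil's formula, the number of points of $N_a$ over the residue field is determined by the volume of $N_a(K)$ \cite{Bat}. This is the integral of the volumes of the fibers over the smooth curves $D\in|C|(K)$.

The class $\alpha_1$ vanishes on such a curve $D$. Indeed, it extends to a regular proper model over the ring of integers, whose Brauer group is zero \cite[Th\'eor\`eme 3.1]{Gro}. Also $D$ has a rational point. So both fibers are trivial torsors under the Jacobian of $D$, with the same invariant form. Hence $N_0$ and $N_1$ have the same point counts over all finite fields, and so the same Hodge numbers \cite{Kat}.
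\end{proof}

\subsection{Twisting in even dimension}

\begin{proposition}\label{prop-even}
For standard pairs with $a=1$,
\[
\sum_{n\ \mathrm{even}}P(F)q^n=\sZ\,\sA^+(y),\qquad
\sum_{n\ \mathrm{even}}P(F,L)q^n=\sZ\,\sA^+(x).
\]
\end{proposition}

\begin{proof}
We work modulo $q^{n_0+1}$ for an arbitrary $n_0$.

\emph{Step 1: two complex structures.}
Choose a primitive $\lambda\in H^-$ with $\lambda^2\equiv2\bmod4$ and $\lambda^2<-2n_0-6$. Choose three orthogonal classes of the same positive square, $\omega_I\in H^+_\bR$ and $\omega_J,\omega_K\in H^-_\bR\cap\lambda^\perp$. We take $\omega_I$ and $\omega_J$ proportional to rational classes, and $\omega_K$ very general.

The integral classes orthogonal to all three lie in the primitive sublattice $H^+\oplus\bZ\lambda$. None of them is a root, and those congruent to $\lambda$ modulo $2$ have square at most $\lambda^2$. So the three classes come from an $\iota$-invariant hyperk\"ahler metric on the manifold $T$. The surfaces $T_I$ and $T_J$ are projective. The involution $\iota$ is holomorphic on $T_I$ and antiholomorphic on $T_J$. The class $\lambda$ is that of a line bundle $\mathcal L$ with an anti-self-dual connection.

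For even $n\leq n_0$, let $w=(2,\lambda,b)$ have square $2n-2$. Let $M_I$ and $M_J$ be the Gieseker moduli spaces of class $w$ on $T_I$ and $T_J$. The discriminant $4c_2-c_1^2=2n+6$ is less than $-\lambda^2$, so all these sheaves are slope stable.

The map $A\mapsto\iota^*A\otimes\mathcal L$ makes $M_I$ a pair of type $(\rho_1,w)$. By Lemma~\ref{lem-invariance} we may use its fixed locus $F_n$. The map $A\mapsto\overline{\iota^*A}$ is a real structure on $M_J$, and we write $F_n'$ for its fixed locus.

Both $M_I$ and $M_J$ map continuously onto the Uhlenbeck space of ideal instantons \cite{Li,Mor}, which depends only on the metric. On rank two unitary connections with determinant $\mathcal L$, the two involutions agree. So $F_n$ and $F_n'$ both map to the fixed set
\[
\cU_n=\bigsqcup_dF^{\mathrm{lf}}_{n-4d}\times\Sym^dS,
\]
where $F^{\mathrm{lf}}$ denotes the locally free locus. The local system $L$ descends to $\cU_n$, and on each piece it comes from the first factor.

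\emph{Step 2: decomposition.}
The Gieseker--Uhlenbeck map is locally described by the Ext-quiver of $A^{\vee\vee}\oplus\bigoplus\cO_p[-1]$ \cite{AS}. That is, it is the product of a smooth factor with one rank two ADHM resolution for each point $p$. The formal identifications which are tangent to the identity form a torsor under a pro-unipotent group. So they can be chosen compatibly with either involution, and then approximated on the fixed loci.

Each involution exchanges the factors at $p$ and $\iota(p)$. Therefore $F_n\to\cU_n$ and $F_n'\to\cU_n$ are both locally the product of a ball with ADHM resolutions, one for each point of $S$. A point of multiplicity $m$ contributes to the fiber a punctual Quot scheme, which is irreducible of complex dimension $2m-1$. The maps are semismall, and all strata are relevant \cite{Bar}.

Each direct image of $\bQ$ is thus a sum of intersection complexes, one for each stratum, with coefficients in the top cohomology of the fiber. For $F_n$ these coefficients are trivial. For $F_n'$, passing from $p$ to $\iota(p)$ is antiholomorphic, and so reverses the orientation of the Quot scheme. Hence each point contributes the sign local system $\kappa$ of $T\to S$.

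The space $H^*(S,\kappa)=H^-_\bQ$ has dimension $12$ and lies in centered degree zero. Let $\mathsf b$ denote the Poincar\'e polynomial in $y$ for the centered degree. Let $\mathsf I_r$ be the generating series of these polynomials for the groups $IH^*(\cU_n,L^r)$. As in \cite{GS,Bar}, we obtain
\begin{equation}\label{eq-uhlenbeck}
\sum_n\mathsf b(F_n,L^r)q^n=\mathsf I_r\prod_m\sS(y,q^{4m}),\qquad
\sum_n\mathsf b(F_n',L^r)q^n=\mathsf I_r\prod_m\sS(1,q^{4m}).
\end{equation}
The first identity holds at the level of Hodge structures.

\emph{Step 3: $F_n'$ is diffeomorphic to the real locus of $T_J^{[n]}$.}
Let $n\geq2$. Both real structures act on $H^2$ through the involution of $\Lambda$ which is $1$ on $H^+$ and $-1$ on $U\oplus H^-$. The vectors $w$ and $(1,0,1-n)$ have the same square, and both have divisibility one in $U\oplus H^-$. By Eichler's criterion, an isometry of $\Lambda$ which is the identity on $H^+$ carries one to the other.

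Choose invariant hyperk\"ahler metrics on $M_J$ and $T_J^{[n]}$. On each of them, the class $\theta(\omega_I)$ is the real part of a holomorphic symplectic form. Rotate to the complex structure for which this real part is a K\"ahler form. The real structures become antisymplectic involutions, and our isometry matches the invariant ample rays spanned by $\theta(\omega_I)$. Now Lemma~\ref{lem-def}(1) applies.

The real locus of $T_J^{[n]}$ maps to $\Sym^{n/2}S$ by a map which is locally the Hilbert--Chow morphism. So it is connected, and its fundamental group is $\bZ/2$. A point of multiplicity $m$ contributes a fiber of complex dimension $m-1$, hence the local system $\kappa^{m-1}$. Twisting by the unique nontrivial rank one local system multiplies this by $\kappa^m$. The two Poincar\'e series are therefore
\begin{equation}\label{eq-hilbert}
\prod_m\sS(y,q^{4m-2})\,\sS(1,q^{4m})\qquad\text{and}\qquad\prod_m\sS(1,q^{2m}).
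\end{equation}
Comparing with \eqref{eq-uhlenbeck} for $r=0$ gives $\sum_n\mathsf b(F_n)q^n=\prod_m\sS(y,q^{2m})$. As $H^*(F_n)$ is Tate, this proves the first formula. In particular $F_n$ is connected.

\emph{Step 4: $L$ is nontrivial for $n\geq2$.}
By Lemma~\ref{lem-invariance} we may check this on the variety $F_0$ of \S\ref{sec-wall}, taking $g=1$ and $a=1$ there. Let $E\in\Db(S,\alpha_1)$ be an object with $\pi^*E=E_1$. Let $\Theta\subset\tF_0$ be the determinantal divisor where $\Hom(E,-)\neq0$.

By \eqref{eq-fiber}, $\Theta$ is birational to $\tF_1$. So it is irreducible by Proposition~\ref{prop-twist}. By Grothendieck--Riemann--Roch, $\Theta$ and $\tau\Theta$ have the same rational cohomology class. Hence they lie in the same component of $\tF_0$, and the double cover is nontrivial.

\emph{Step 5: conclusion.}
Since $F_n'\to\cU_n$ has connected fibers, $L$ is also nontrivial on $F_n'$. Now \eqref{eq-uhlenbeck} and \eqref{eq-hilbert} give $\mathsf I_1=\prod_m\sS(1,q^{4m-2})$. So $IH^*(\cU_n,L)$ is concentrated in the middle degree, and
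\[
\sum_nP(F_n,L)q^n=\varphi(x,q)\prod_m\sS(y,q^{4m})
\]
for a series $\varphi$ independent of $y$. By \eqref{eq-RR} and the first formula, $\varphi=\prod_m\sS(x,q^{4m-2})$. We conclude by \eqref{eq-product}.
\end{proof}

\begin{remark}\label{rem-char}
For $n=2$, the rotated pair of Step 3 has a type $(\rho,w)$ with $\Lambda^\rho=\bZ w\oplus H^+\cong I_{2,9}(2)$, and $w$ is characteristic. Its fixed locus is diffeomorphic to $S$, so $H^1(F,L)=0$. The formula of Theorem~\ref{thm-fixed} would give dimension $2$.
\end{remark}

\subsection{Comparison of the two degenerations}
For standard pairs with $a=1$, put
\[
\sO=\sum_{n\ \mathrm{odd}}P(F)q^n=\sO^{\ev}+\sO^{\odd},
\]
where the superscripts refer to the parity of the exponent of $y$. Take $r=n+1$ in \eqref{eq-ss}, so that the term indexed by $k$ is $H^*(F_k,L^{n_k+1})$. Count classes as in Proposition~\ref{prop-degeneration}(2). By the results so far, the first page is the coefficient of $q^n$ in
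\begin{equation}\label{eq-pages}
\vartheta(x)^g\bigl(\sZ\,\sA^+(y)+2\sO\bigr)\quad(a=0),\qquad
\vartheta(x)^g\bigl(\sZ\,\sA^+(x)+\sO\bigr)\quad(a=1).
\end{equation}
If we use the same class $h$ for both values of $a$, the two spectral sequences compute the same polynomial $P(F,L^{n+1})$, by Lemma~\ref{lem-def}(1).

Call a series \emph{narrow} if $x^iy^jq^n$ occurs in it only when $i^2\leq n$. Multiplication by a series independent of $x$ preserves narrowness. For $g=1$, classes of type $(p,p)$ on the varieties $F_k$ contribute narrow terms.

\begin{lemma}\label{lem-narrow}
The series $\vartheta(x)\sA(-x)$ is narrow. If a series $\nu$ is odd in $x$ and $\vartheta(x)\nu$ is narrow, then $\nu=0$.
\end{lemma}

\begin{proof}
The series $\sA(-x)$ is a combination, with coefficients in $\bZ[[q]]$, of $1$ and the series $(1+x^{\pm1}q^b)^{-1}$ for odd $b>0$. The coefficient of $x^i$ in $\vartheta(x)/(1+xq^b)$ is
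\[
q^{i^2}\sum_{l\geq0}(-1)^lq^{l(l+b-2i)}.
\]
The terms of the sum with negative exponent cancel in pairs under $l\mapsto2i-b-l$. This proves the first claim.

Over the valued field $\bQ(y)((q))$, a narrow series is an analytic function on all of $\mathbf G_m$. On the circle $|x|=|q|^{2m}$ its norm is at most $|q|^{-m^2}$, with equality for $\vartheta$. The function $f=\vartheta\nu$ satisfies $f(x)\vartheta(-x)=-f(-x)\vartheta(x)$. By the Jacobi triple product, $\vartheta(x)$ and $\vartheta(-x)$ have no common zero. So $\nu=f/\vartheta$ is analytic on $\mathbf G_m$ and bounded by $1$. Hence it is constant in $x$, and being odd, it vanishes.
\end{proof}

\begin{proposition}\label{prop-odd}
We have $\sO=\sZ\,\bigl(\sA^-(x)+\sA^-(y)\bigr)$.
\end{proposition}

\begin{proof}
Take $g=1$. The lattice $I_{2,9}$ has ordinary vectors of every square, so the two degenerations exist for all $n\geq2$. Let $\sX_a$ be the series of the classes which do not survive to $\mathrm E_2$. Then the two series \eqref{eq-pages} become equal after subtracting $\sX_0$ and $\sX_1$ respectively. This holds apart from the terms with $n\leq1$, which are narrow in any case.

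For $a=0$, each component of $d_1$ has source or target with $n_k$ even, and those terms are Tate. So $\sX_0$ is narrow. Comparing odd powers of $y$, we see that $\vartheta(x)\sO^{\odd}+\sX_1^{\odd}$ is narrow. Both summands have nonnegative coefficients, so $\vartheta(x)\sO^{\odd}$ is narrow.

If $x^iq^n$ occurs in $\sO^{\odd}$, then $(i+k)^2\leq n+k^2$ for all $k$, which forces $i=0$. So the cohomology in odd centered degree is Tate. For $a=1$, each component of $d_1$ has source or target in odd centered degree. Hence $\sX_1$ is narrow too.

Comparing even powers of $y$ now shows that $\vartheta(x)(\sZ\,\sA^+(x)-\sO^{\ev})$ is narrow. So is $\vartheta(x)\sZ\,(\sA^+(x)-\sA^-(x))$, by Lemma~\ref{lem-narrow}. The series $\sO^{\ev}$ records cohomology of odd degree, so it is odd in $x$. By the same lemma, $\sO^{\ev}=\sZ\,\sA^-(x)$.

Finally, $\sO|_{x=-y}=0$ by \eqref{eq-RR} and Lemma~\ref{lem-diagonal}(3). As $\sO^{\odd}$ does not involve $x$, it equals $\sZ\,\sA^-(y)$.
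\end{proof}

\subsection{Vanishing of the differential}

\begin{lemma}\label{lem-half}
Take $a=0$ and $r=n+1$ in \eqref{eq-ss}, with $g$ arbitrary. In each odd centered degree, $\dim\mathrm E_2\geq\frac12\dim\mathrm E_1$.
\end{lemma}

\begin{proof}
Identify $I_{2,10}$ with $\Knum(S)$. The rank of $w_k$ is congruent to $n_k+1$ modulo $2$. Because $w$ is ordinary, there is a homomorphism $\Knum(S)\to\bZ/2$ which is $1$ on $w$ and vanishes on the $\delta_i$ and on the characteristic vectors. The class of a point is characteristic. So after adding the rank if necessary, this homomorphism has the form $\ell\circ c_1$, which we abbreviate to $\ell$. It satisfies $\ell(w_k)=1$ whenever $n_k$ is odd.

By Lemma~\ref{lem-monodromy}, we may take $S$ to be a very general fiber of a family over a smooth connected variety $B$ with two properties. The monodromy is trivial on $\Num(S)$, and some loop $\mu$ acts by $D\mapsto D+\ell(D)K_S$.

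The Galois group of the generic point of $B$ acts trivially on $\Knum(\cD_0)$, hence on $\Stab^\dagger(\cD_0)$. So the spaces, maps, strata and local systems of \S\ref{sec-wall} spread out over an open subset of $B$, and so do choices of $\omega$ and $\omega'$. Shrinking $B$ does not change the monodromy group. The Kuranishi families are universal, so they glue, and the rest of \S\ref{sec-degeneration} applies with parameters in $B$. Thus \eqref{eq-ss} is a spectral sequence of local systems on $B$, and $d_1$ commutes with $\mu$.

Suppose $n_k$ is even. Then $\tF_k$ consists of two copies of $F_k$, distinguished by the determinant. The loop $\mu$ acts trivially on $H^*(F_k)$ by Lemma~\ref{lem-diagonal}(2). So it acts on $H^*(F_k,L)$ by $(-1)^{\ell(w_k)}$. In the same way it acts on $o_i$ by $(-1)^{\ell(\delta_i)}$. Hence $\mu$ acts on all the terms with $n_k$ even by the same sign $c=(-1)^{\ell(w)}$.

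Suppose $n_k$ is odd. Then $F_k$ is divided into two open and closed parts by the determinant, and $\mu$ exchanges them. So $\mu$ is conjugate to $-\mu$ on each group $H^i(F_k)$. Its generalized $c$-eigenspace therefore has at most half the dimension. The other generalized eigenspaces survive to $\mathrm E_2$, because $d_1$ changes the parity of $n_k$. This proves the lemma, since the terms with $n_k$ even vanish in odd centered degree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-fixed}}
Choose $h$ general with $\theta(h)$ in the invariant ample cone of $M$. By (N) and Lemma~\ref{lem-def}(1), we may replace $(M,\iota)$ by the pair of Proposition~\ref{prop-degeneration}, for either value of $a$. We use $a=1$.

Let $r=n$. By Lemma~\ref{lem-diagonal}(3) and Proposition~\ref{prop-even}, the first page is the coefficient of $q^n$ in $\vartheta(x)^g\sZ\,\sA^+(y)$. It lies in even centered degree, so $d_1=0$.

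Let $r=n+1$. By \eqref{eq-pages}, in odd centered degree the first page for $a=1$ has half the dimension of the first page for $a=0$. The two spectral sequences have abutments of the same dimension in each degree. By Lemma~\ref{lem-half}, for $a=1$ every class of odd centered degree must therefore survive to $\mathrm E_2$. Each component of $d_1$ has source or target in such a degree, so $d_1=0$. The formula now follows from \eqref{eq-pages} and Proposition~\ref{prop-odd}. \qed

\section{Quartic double solids and Gushel--Mukai threefolds}\label{sec-fano}

In this section we deduce Theorem~\ref{thm-main} from Theorem~\ref{thm-fixed}.

\subsection{Preparation}
Put $X$ in a family, over a smooth curve, which contains very general members. The relative moduli space is proper over the curve. It is smooth along the fiber of $X$, since $\tau$ fixes no object there \cite[Theorem 4.6, Remark 4.12, Corollary 5.6]{PPZ23}. So we may assume that $X$ is very general.

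Let $\cD$ be the K3 cover of $\Ku(X)$, with the functors $\pi_*\colon\cD\to\Ku(X)$ and $\pi^*\colon\Ku(X)\to\cD$. It is the derived category of a quartic surface, or the Kuznetsov component of a GM fourfold. We use three known facts.
\begin{enumerate}
\item The stability condition $\sigma_\cD$ induced by $\sigma$ lies in $\Stab^\dagger(\cD)$ \cite[Lemmas 4.11 and 6.3, Theorem 8.2, Corollary 8.7]{PPZ23}.
\item The class $v$ is not in $\pi_*\Knum(\cD)$ \cite[Remark 6.5 and \S8.2]{PPZ23}.
\item The residual involution $\rho$ acts by $-1$ on the transcendental lattice. Indeed, it is an odd shift of a composition of mutations or spherical twists and tensor products with line bundles \cite[Theorem 4.15]{BP}.
\end{enumerate}

In both cases the form $-\chi$ on $\Knum(\Ku(X))$ is $I_{2,0}$, so $\pi^*\Knum(\Ku(X))\cong I_{2,0}(2)$. By (3), $\Lambda^\rho$ is algebraic, and so contains this lattice with finite index. As $I_{2,0}(2)$ has no proper even overlattice, $\Lambda^\rho=I_{2,0}(2)$.

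\subsection{Proof of Theorem~\ref{thm-main}}
Put $w=\pi^*v$, so that $w^2=2n-2$. Characteristic vectors of $I_{2,0}$ have even square, while $\chi(v,v)$ is odd. So $w$ is ordinary.

Every $\sigma_\cD$-semistable object of class $w$ is stable. Indeed, the central charge is injective on $\Knum(\Ku(X))$. So $\pi_*$ sends the class of each stable factor to a positive multiple of $v$, and these multiples sum to $\pi_*w=2v$. By (2) there is only one factor.

Hence $M=M_{\sigma_\cD}(\cD,w)$ is a projective manifold of $\mathrm{K3}^{[n]}$-type \cite{BM14a,PPZ22}. With the residual involution, it is a pair of type $(\rho,w)$. The linearized objects of $M$ are the stable objects of $\Ku(X)$ whose class pulls back to $w$ \cite[Theorem 1.8]{PPZ23}. Since $\pi^*$ is injective, $\tF=M_\sigma(\Ku(X),v)$.

By Lemma~\ref{lem-L} and Theorem~\ref{thm-fixed}, $P(\tF)=P(F)+P(F,L)$ is the coefficient of $q^n$ in
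\[
\vartheta(x)^{10}\,\sZ\,\bigl(\sA(x)+\sA(y)\bigr).
\]
The Jacobi triple product $\vartheta(x)=\prod_m(1-q^{2m})(1+xq^{2m-1})(1+x^{-1}q^{2m-1})$ turns this into the stated series. \qed

\end{document}
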